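\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rr}{\langle\mathbf r^2\rangle}
\begin{document}

\title{How interactions carry a localized Bose gas across the three-dimensional mobility edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Below the three-dimensional mobility edge, interactions of strength $g$ have been predicted to replace Anderson localization by subdiffusion, with a mean square width growing as $(gt)^{2/5}$. Assuming only that the linear system is localized in one energy range and diffusive in another, we prove for the lattice Gross-Pitaevskii equation that a packet of localized states emits diffusing waves instead. As $g\to0$ at fixed $gt$, its time-averaged mean square width is at least an explicit constant times $(gt)^2$. The constant is almost surely positive whenever the packet lies closer to the mobility edge than its own energy width. For two bosons treated exactly, the spreading is at least diffusive at fixed $g$ and arbitrarily late times.
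\end{abstract}
\maketitle

In a three-dimensional (3D) random potential, energy decides the fate of a quantum particle: Below the mobility edge $E_c$ the eigenstates are localized, and above it the particle diffuses~\cite{Anderson}. Cold-atom experiments now observe this transition with packets of narrow, tunable energy~\cite{Yu}. On the mathematical side, localization near the band edge is well established~\cite{AM,Elgart}, and two recent preprints give proofs of extended states~\cite{OpenAI} and of diffusion~\cite{Gao} in the weakly disordered 3D Anderson model.

Much less is known once the particles interact. From a self-consistent theory, Cherroret, Vermersch, Garreau and Delande~\cite{CVGD} predicted that a transition survives at $E_c$, and that below it a packet obeys
\begin{equation}
\rr\simeq C(E)\,(gt)^{2/5}\label{sub}
\end{equation}
when $gt$ exceeds the localization volume, with $C$ critical at $E_c$. That theory neglects the mixing of energies~\cite{Cherroret}. Such mixing has been described by kinetic equations~\cite{Kinetic}, and a large chemical potential is known to push atoms over the edge~\cite{Shapiro}. Rigorous work has concentrated on fully localized systems, where it gives quasiperiodic solutions and upper bounds on spreading~\cite{Rigorous}. In this Letter we prove \emph{lower} bounds in the presence of extended states. They show that energy mixing dominates the width on the very time scale where Eq.~(\ref{sub}) should set in, however weak the interaction.

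We consider a normalized wave function on $\mathbb Z^3$ that obeys
\begin{equation}
i\partial_t\psi=H\psi+gF(\psi),\qquad F(\psi)=|\psi|^{2n}\psi,\label{GP}
\end{equation}
with $g>0$ and $(H\psi)_x=-\sum_{y\sim x}\psi_y+V_x\psi_x$. The Gross-Pitaevskii equation is $n=1$, but any integer $n\ge1$ is allowed. The $V_x$ are independent, uniformly bounded, and have probability densities. We write $G(z)=(H-z)^{-1}$ and $\varrho=(1+|x|^2)^{1/2}$. Our two hypotheses concern only the linear problem, in two disjoint open energy intervals $J$ and $I$.

(L) \emph{Localization in $J$.} For almost every $(E,V)$ with $E\in J$ and every site $y$, the equation $(H-E)u=\delta_y$ has a solution with $\varrho^2u\in\ell^2$.

(D) \emph{Diffusion in $I$.} For almost every $(E,V)$ with $E\in I$, $\im G_{yy}(E+i0)>0$ at every site. Moreover, there is a continuous $D(E)>0$ such that, for all $y,y',k$ and with $G=G(E+i\eta)$,
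\begin{equation}
\eta\Big\langle G\delta_y,\Big[e^{i\sqrt\eta\,k\cdot x}-\frac1{1+D(E)k^2/2}\Big]G\delta_{y'}\Big\rangle\to0\label{pole}
\end{equation}
as $\eta\to0$, in measure with respect to $(E,V)$.

Equation~(\ref{pole}) is the usual diffusion pole. Nothing is assumed at other energies, in particular at $E_c$. Under (L), the spectrum in $J$ almost surely consists of simple eigenvalues $E_j$, whose real normalized eigenfunctions $\phi_j$ vanish nowhere~\cite{Simon}. We label them measurably.

The initial state is any packet $\psi_0=\sum_jc_j\phi_j$ of these localized states, with coefficients that may depend on $V$. Put $\psi_\theta=\sum_jc_je^{-i\theta_j}\phi_j$, and expand in the angles,
\begin{equation}
F(\psi_\theta)\sim\sum_mf_me^{-im\cdot\theta},\qquad \omega_m=\sum_jm_jE_j.
\end{equation}
Here $m$ runs over finitely supported integer vectors with $\sum_jm_j=1$. For $n=1$ the $\omega_m$ are the four-wave mixing frequencies $E_i+E_j-E_l$. We measure spreading through $\rr=\sum_x|x|^2|\psi_x|^2$ and its time average
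\[
L^2(T)=T^{-1}\int_0^\infty e^{-t/T}\rr\,dt .
\]

Our main result is that, \emph{under (L) and (D), for every $s>0$,}
\begin{equation}
\liminf_{g\to0}L^2(s/g)\ge\tfrac34As^2,\quad A=\sum_{\omega_m\in I}\Gamma_mD(\omega_m),\label{main}
\end{equation}
\emph{where $\Gamma_m=2\im\langle f_m,G(\omega_m+i0)f_m\rangle$. Furthermore, $A>0$ almost surely whenever two populated levels satisfy}
\begin{equation}
E_2+n(E_2-E_1)\in I.\label{res}
\end{equation}
The bound holds in probability: Every sequence $g\to0$ has a subsequence along which it holds almost surely. By Fatou's lemma it also holds after disorder averaging. Physically, the packet emits mass at the golden-rule rate $g^2\Gamma_m$, and each emitted wave diffuses for a time of order $t$. A fraction of order $gs$ of the gas then suffices to produce a width of order $s^2$.

Consider the situation of Ref.~\cite{CVGD}, where $n=1$ and $J$ and $I$ meet at $E_c$. Take $\psi_0\propto\chi(H)\delta_0$, with $\chi\neq0$ on a window $(E_-,E_+)$ of the localized spectrum. All levels in the window are populated, and they are dense. Hence $A>0$ almost surely as soon as
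\begin{equation}
E_c-E_+<E_+-E_-.\label{width}
\end{equation}
Every packet of given energy width meets this condition on approaching $E_c$. Since $A$ does not depend on $s$, Eq.~(\ref{main}) then excludes Eq.~(\ref{sub}), as well as any bound $C(1+gt)^\alpha$ with $\alpha<2$ and $C$ independent of $g$.

Both hypotheses are available for $V_x$ uniform on $[-\lambda,\lambda]$ with $\lambda$ small. Exponential decay of fractional moments of $G$ gives (L) for $E<-6-\mathrm{const}\,\lambda^2$ (Theorem 2 of Ref.~\cite{Elgart}). On an interval $I=(-6+e_2/2,-6+e_2)$, with $0<e_2<1/100$, Ref.~\cite{OpenAI} gives purely absolutely continuous spectrum and $\im G_{yy}>0$. Proposition 1 of Ref.~\cite{Gao} gives Eq.~(\ref{pole}) there~\cite{note1}. These two works are preprints, and the second states that it awaits independent verification. In this model, Eq.~(\ref{res}) holds for any window once $n$ is large enough. For $n=1$ it holds with positive probability if one impurity is added~\cite{note2}. Without the impurity the two proven intervals are too far apart, and the cubic case rests on the standard picture of a mobility edge.

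To prove Eq.~(\ref{main}) we need three almost sure properties of $H$. Let $W=\varrho^{-7/4}$, which is a Hilbert-Schmidt operator.

(i) Any finite number of the densities $\phi_j^2$ are linearly independent, and all the $\omega_m$ are distinct.

(ii) Unless $m$ is a unit vector $e_j$, $WG(z)W$ converges in norm as $z\to\omega_m$ nontangentially. In particular, $\omega_m$ is not an eigenvalue.

(iii) If $\omega=E_2+n(E_2-E_1)\in I$, then $f=\phi_2^{n+1}\phi_1^n$ satisfies $\im\langle f,G(\omega+i0)f\rangle>0$. For $n=1$ the same is true at almost every fixed $\omega\in I$.

Conditions of this kind are usually postulated in the theory of radiation damping of bound states~\cite{Sigal}, from which we borrow the emission mechanism. Here they do not follow from fixed-energy results, because $\omega_m$ depends on the same disorder as $G$. We prove them by varying a few site energies at fixed levels, and continuing to infinite site energies, where a small cluster decouples.

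Let $B$ be a finite set, $\partial B$ its outer neighbors, and $S=B\cup\partial B$. We freeze the potential outside $S$, and write $v=(v_B,w)$ for its values on $B$ and $\partial B$. Let $R(z)$ be the resolvent of the exterior, $K$ the hopping from $S$ to the exterior, and $h_S$ the hopping within $S$. Then $G_{SS}=M^{-1}$, where
\begin{equation}
M(z,v)=h_S+v-z-\Sigma(z),\qquad\Sigma=K^TRK.\label{schur}
\end{equation}
Both $K$ and $\Sigma$ vanish on $B$. We put $Q=\det M$. Almost every real $E$ is \emph{regular} in the following sense, which involves only the exterior. It is not an exterior eigenvalue, and $WR(z)W$ has a nontangential norm limit there~\cite{BE}. If $E\in I$, then $\im\Sigma(E+i0)\ne0$, since otherwise $G_{SS}$ would be real. If $E\in J$, then $X(E)=R(E)K=-G_{S^cS}M$ has columns in $\varrho^{-2}\ell^2$, by (L). For regular $E,E'\in J$,
\begin{equation}
\Sigma(E)-\Sigma(E')=(E-E')X(E')^TX(E).\label{lip}
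\end{equation}

We next use levels as coordinates~\cite{note3}. By Lusin's theorem, up to a null set we may work on countably many compact sets $Z$ of values of $v$, on which the levels and eigenfunctions under consideration are continuous. With primes denoting values at $v'$, the identity
\[
(E_j-E_j')\langle\phi_j',\phi_j\rangle=\sum_{x\in S}(v_x-v_x')\phi_j'(x)\phi_j(x)
\]
and Whitney's extension theorem show that $E_j|_Z$ extends to a $C^1$ function, whose gradient on $Z$ is $\phi_j^2$. This gradient is nonzero, so each $E_j$ is almost surely regular, and we may take $X(E_j)$ bounded on $Z$. Outside $S$ we have $\phi_j=-X(E_j)\phi_j|_S$, whence $\varrho^2\phi_j\in\ell^2$. By simplicity, the adjugate of $M(E_j,v)$ is a nonzero multiple of $\phi_j\phi_j^T$ on $S$. Therefore $\partial Q(E_j,v)/\partial v_x$ is proportional to $\phi_j(x)^2$.

If $\phi_1^2,\dots,\phi_r^2$ are independent, the matrix $\phi_j(b)^2$, $b\in B$, is invertible for some $B$ with $r$ sites. There are countably many such sets, so we may fix one. Then $(E_1,\dots,E_r,w)$ are local $C^1$ coordinates and have a density, given the exterior. At fixed levels, the equations
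\[
Q(E_j,v)=0,\qquad j=1,\dots,r,
\]
locally define an analytic graph $v_B=\gamma(w)$. This graph lies in one irreducible component $Y$ of their complex solution set, and $Y$ projects onto a dense set of complex $w$. A polynomial in $v$ that vanishes on the graph for a set of real $w$ of positive measure vanishes on all of $Y$.

Now send all components of $w$ to infinity along $Y$. Along a subsequence, $v_x$ converges on some $B'\subset B$ and diverges elsewhere. Dividing $Q(z,v)$ by the product of the diverging variables leaves $\det(h_{B'}+v_{B'}-z)$ in the limit. This polynomial has the $r$ distinct roots $E_j$, so $B'=B$. Thus, for every regular $z$,
\begin{equation}
Q(z,v)\Big/\prod_{y\in\partial B}w_y\to\prod_{j=1}^r(E_j-z).\label{limit}
\end{equation}
In particular, $Q(z,\cdot)$ can vanish on $Y$ only if $z$ is one of $E_1,\dots,E_r$.

Property (i) follows by induction on $r$. Suppose that, with positive probability, $\phi_{r+1}^2$ is a combination of the independent densities $\phi_1^2,\dots,\phi_r^2$. On this event $E_{r+1}$ has zero $w$-gradient in the new coordinates. By Fubini's theorem we can fix $E_1,\dots,E_r$ so that the remaining set $Z'$ of $w$ has positive measure and lies on one graph. Put $q(E,w)=Q(E,\gamma(w),w)$, so that $q(E_{r+1}(w),w)=0$ on $Z'$. By Eq.~(\ref{lip}), every derivative $\partial_w^\alpha q$ is Lipschitz in $E$ on $E_{r+1}(Z')$. Assume that $\partial_w^\alpha q(E_{r+1}(w),w)=0$ almost everywhere on $Z'$. Then, at almost every density point $w_0$ and for almost every $w\in Z'$,
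\begin{align*}
\partial_w^\alpha q(E_{r+1}(w_0),w)&=O(|E_{r+1}(w)-E_{r+1}(w_0)|)\\
&=o(|w-w_0|).
\end{align*}
So the derivatives of the next order vanish too. Iterating, the analytic function $q(E_{r+1}(w_0),\cdot)$ is identically zero. This contradicts Eq.~(\ref{limit}). The densities are therefore independent, the levels have a joint density, and the $\omega_m$ are distinct.

For (ii), take the levels with $m_j\ne0$ as coordinates. Given the exterior, $\omega_m$ has a density and is thus regular. If $Q(\omega_m,v)=0$ had positive probability, it would hold on some $Y$, again contradicting Eq.~(\ref{limit}). So $M$ is invertible at $\omega_m$. Every block of $G$ is built from $R$, $K$ and $M^{-1}$, which proves (ii). The same argument works at almost every fixed $\omega$.

For (iii), the ratio $\phi_1^2/\phi_2^2$ is not constant by (i), so we can take $B$ to be a pair of neighboring sites. Let $u=G(\omega+i0)f$ and $p=f_{S^c}-Ku_S$. Equation~(\ref{schur}) gives $Mu_S=f_S-K^TRf_{S^c}$ and $\im\langle f,Gf\rangle=\langle p,(\im R)p\rangle$. Since $\im R\ge0$, a vanishing rate implies
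\begin{equation}
K^T(\im R)f_{S^c}=(\im\Sigma)u_S.\label{dark}
\end{equation}
This relation is insensitive to the normalization of $\phi_j$, so we may replace $\phi_j|_S$ by a column of the adjugate of $M(E_j,v)$. After multiplication by $Q(\omega,v)$, Eq.~(\ref{dark}) is polynomial in $v$. If it had positive probability, it would hold on some $Y$.

Choose $y\in\partial B$ with $\im\Sigma_{yy}>0$. Call its unique neighbor in $B$ site $b$, and the other site $a$. Send $w_y\to\infty$, and the other components of $w$ to infinity faster. By Eq.~(\ref{limit}), $B$ becomes a dimer with levels $E_1,E_2$. Its eigenvectors are $(1,\kappa_j)$, where $\kappa_j=v_a-E_j$ and $\kappa_1\kappa_2=-1$. With this normalization, $\phi_j=O(w_y^{-1})$ and $f=O(w_y^{-3})$ off $B$. Consequently,
\[
u_B\to u^0=(h_B+v_B-\omega)^{-1}\begin{pmatrix}1\\(-1)^n\kappa_2\end{pmatrix}.
\]
Also $w_yu_y\to u_b^0$, while $w_yu_{y'}\to0$ at the other sites of $\partial B$. Row $y$ of Eq.~(\ref{dark}), multiplied by $w_y$, therefore forces $u_b^0=0$. For the dimer this means
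\[
\kappa_2(\omega-E_1)=(-1)^n-1,\quad \kappa_2^2+(E_2-E_1)\kappa_2+1=0.
\]
For even $n$ this would require $\kappa_2=0$. For odd $n$ and $\omega-E_1=(n+1)(E_2-E_1)$, it would make $\kappa_2$ real and nonzero with $\kappa_2^2=2/(n+1)-1\le0$. Both are impossible. At fixed $\omega$ the two equations select a null set of $(E_1,E_2)$. This proves (iii). Since $m=(n+1)e_2-ne_1$ has $f_m=c_2^{n+1}\bar c_1^{\,n}f$, it also proves that Eq.~(\ref{res}) implies $A>0$.

Let us now turn to the dynamics. On the unit disk $F$ has Lipschitz constant $2n+1$. Removing $\phi_j$ from $\psi_\theta$ removes all harmonics with $m_j\ne0$, so these satisfy $|f_m|\le(2n+1)|c_j\phi_j|$ at every site. Hence $\varrho^2f_m\in\ell^2$, and $\langle\phi_j,f_{e_j}\rangle=\nu_jc_j$ with $|\nu_j|\le2n+1$. The shifts $\nu_j$ are real, as one sees by absorbing the phases of the $c_j$ into $\theta$ and changing $\theta$ to $-\theta$. With $\theta_j(t)=(E_j+g\nu_j)t$, we claim that for every $s'>0$, almost surely,
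\begin{equation}
\sup_{t\le s'/g}\|\psi(t)-\psi_{\theta(t)}\|\to0\quad\text{as }g\to0.\label{frozen}
\end{equation}
Thus the bulk of the packet stays localized on this time scale, whether or not Eq.~(\ref{res}) holds.

The proof is by averaging. The difference in Eq.~(\ref{frozen}) equals
\[
-ig\int_0^te^{-i(t-t')H}\big[F(\psi)-F(\psi_\theta)+N(\theta)\big]dt',
\]
with $N(\theta)=F(\psi_\theta)-\sum_j\nu_jc_je^{-i\theta_j}\phi_j$. No Fourier coefficient $N_m$ has a component in $\ker(H-\omega_m)$. For $m=e_j$ this is the definition of $\nu_j$, and otherwise it is (ii). The contribution of $N_m$ is bounded by
\[
\big\|\min\big(s',\,2g|H-\omega_m-gm\cdot\nu|^{-1}\big)N_m\big\|,
\]
which tends to zero by dominated convergence. As $N$ is continuous on the torus of angles, it is a uniform limit of finite Fej\'er sums. Its whole contribution thus tends to zero, and Gronwall's inequality gives Eq.~(\ref{frozen}).

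The emitted wave is too weak to appear in Eq.~(\ref{frozen}), but the Laplace transform $\hat\psi(z)=\int_0^\infty e^{izt}\psi\,dt$ isolates it. Equation~(\ref{GP}) gives exactly
\[
\hat\psi(z)=-G(z)\big[i\psi_0+g\hat F(z)\big].
\]
Fix $\omega_m\in I$, put $\eta=g/s$, and take $z=\omega_m+gm\cdot\nu+\eta(\sigma+i)$ with $\sigma$ bounded. By Eq.~(\ref{frozen}), Fej\'er approximation and the distinctness of the frequencies,
\[
\epsilon\equiv g\hat F(z)-\frac{s}{1-i\sigma}f_m\to0\quad\text{in }\ell^2,
\]
uniformly in $\sigma$. We may suppose that $L^2(s/g)$ stays bounded, since otherwise there is nothing to prove. This supplies the spatial decay that we need. Indeed $\|\varrho^2F(\psi)\|\le1+\rr$, so $\|\varrho^2g\hat F\|\le s(1+L^2)$. Interpolation then gives $\|W^{-1}\epsilon\|\to0$, and by (ii),
\[
\eta\|G\epsilon\|^2=\im\langle\epsilon,G\epsilon\rangle\le\|WGW\|\,\|W^{-1}\epsilon\|^2\to0.
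\]
Finally $G(z)\psi_0$ is bounded, because $\omega_m$ lies at a positive distance from $J$. We obtain, in $\ell^2$,
\begin{equation}
\sqrt\eta\,\hat\psi(z)=-\frac{s}{1-i\sigma}\sqrt\eta\,G(z)f_m+o(1),\label{wave}
\end{equation}
where $\eta\|G(z)f_m\|^2\to\Gamma_m/2$.

It remains to apply Eq.~(\ref{pole}) at the random frequency $\omega_m$. Take $S$ as in the proof of (ii), redraw the potential on $S$ independently, and denote the result by $V'$, with resolvent $G'$. The law of $(\omega_m,V')$ is absolutely continuous with respect to that of an independent energy and potential. So $WG'W$ has a nontangential limit at $\omega_m$. Likewise Eq.~(\ref{pole}) holds for $G'$ at $E=\omega_m+\eta\sigma'$, in measure with respect to the disorder and to $\sigma'$ in any bounded interval. This covers our points $z$, since $gm\cdot\nu=O(\eta)$. We pass to a subsequence on which this convergence in $\sigma'$-measure holds almost surely, for all $m,y,y'$ and rational $k$. Now
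\[
Gf_m=G'\tilde f,\qquad\tilde f=f_m+(V'-V)Gf_m,
\]
and $W^{-1}\tilde f$ converges in $\ell^2$ by (ii). The form in Eq.~(\ref{pole}) is bounded by $2\|WG'W\|$ in this weighted norm, so we may approximate $\tilde f$ by a finitely supported vector. Hence, in measure with respect to $\sigma$,
\begin{equation}
\eta\big\langle Gf_m,e^{i\sqrt\eta\,k\cdot x}Gf_m\big\rangle\to\frac{\Gamma_m/2}{1+D(\omega_m)k^2/2}.\label{shape}
\end{equation}

We combine Eqs.~(\ref{wave}) and (\ref{shape}) with the inequality
\[
\eta|x|^2\ge\frac2{k^2}\sum_{l=1}^3\big[1-\cos(\sqrt\eta\,kx_l)\big],
\]
and let $k\to0$ after $g\to0$. This bounds $\eta^2\||x|\hat\psi\|^2$ from below by $\frac32\Gamma_mD(\omega_m)s^2/(1+\sigma^2)$. Parseval's identity gives
\[
L^2(s/g)\ge\frac\eta{2\pi}\int\big\||x|\hat\psi(\omega+i\eta)\big\|^2d\omega .
\]
Finitely many frequencies $\omega_m$ occupy disjoint windows when $g$ is small. Integrating over $\sigma$ and summing over $m$ with Fatou's lemma proves Eq.~(\ref{main}).

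Part of this conclusion needs no diffusion at all, and hence not Ref.~\cite{Gao}. Assume only (L), $\im G_{yy}>0$ on $I$, and Eq.~(\ref{res}). Then the time-averaged \emph{fourth} moment at $T=s/g$ almost surely diverges as $g\to0$. Otherwise $L^2$ would be bounded along a sequence, and Eq.~(\ref{wave}) would hold. By (ii), the part of $\sqrt\eta\,Gf_m$ within the radius $\ell=\eta^{-4/15}$ has norm $O(\sqrt\eta\,\ell^{7/4})\to0$. Parseval's identity then bounds the fourth moment below by a positive multiple of $\eta\ell^4\to\infty$.

Equation~(\ref{main}) takes $g\to0$ at fixed $gt$. To reach $t\to\infty$ at fixed $g$, we leave mean-field theory and treat two bosons exactly. Their Hamiltonian is
\[
H_2=H\otimes1+1\otimes H+g\Pi,
\]
where $\Pi$ projects on doubly occupied sites. Earlier work on interacting pairs includes proofs of localization~\cite{Multi} and numerical mobility edges~\cite{Stellin}. We take the uniform model described above, and start both bosons in any one localized orbital, $\Psi_0=\phi_2\otimes\phi_2$. Then, \emph{for almost every real $g$, there is an almost surely positive $c(V,g)$ such that}
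\begin{equation}
\mathrm{Prob}\big(\rr\ge ct\big)\to1\quad\text{as }t\to\infty.\label{two}
\end{equation}
No resonance condition is needed here. The interaction gives the pair a small weight at high energy, and we show that this weight escapes for good.

Let $\phi_1$ be another localized orbital, and set $\iota f=\phi_1\otimes f$. The operator $H_2\iota-\iota(H+E_1)=g\Pi\iota$ has finite trace norm $|g|\sum_x|\phi_1(x)|$. By Pearson's theorem~\cite{Pearson},
\[
\Omega f=\lim_{t\to\infty}e^{itH_2}\,\iota\,e^{-it(H+E_1)}f
\]
exists for absolutely continuous $f$, and $H_2\Omega=\Omega(H+E_1)$. If $f$ has a bounded spectral density, its corollary gives $\|\Omega f-\iota f\|=O(|g|^{1/2})$. By (iii) we can choose such an $f$, with energies in $I$, for which $\langle\phi_1\phi_2^2,f\rangle\ne0$. Put $f'=(H+E_1-2E_2)f$. Since $(H_2-2E_2)\Psi_0=g\Pi\Psi_0$,
\begin{align*}
\mathcal A(g)\equiv\langle\Psi_0,\Omega f'\rangle&=g\langle\Pi\Psi_0,\Omega f\rangle\\
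&=g\langle\phi_1\phi_2^2,f\rangle+O(|g|^{3/2}).
\end{align*}
This is nonzero for all small $g\ne0$. At finite $t$ the amplitude is analytic in $g$, and it is bounded by $\|f'\|$ for $\im g\ge0$, where $e^{itH_2}$ is a contraction. Its limit $\mathcal A$ is therefore the boundary value of a nonzero bounded analytic function. Such a function is nonzero at almost every real $g$.

The overlap of the evolved pair with $\phi_1\otimes e^{-itH}f'$ thus tends in modulus to $|\mathcal A|>0$. Theorem 1 of Ref.~\cite{Gao} states that, for finite sums of smoothly filtered point sources with energies in $I$, the distribution of $x/\sqrt t$ converges in probability to a mixture of nondegenerate Gaussians. Such sums approximate $f'$ in norm. For $a(V,g)$ small enough, the part of $e^{-itH}f'$ within the radius $a\sqrt t$ therefore has norm below $|\mathcal A|/3$, with probability tending to one. A given boson is then found beyond this radius with quantum probability at least $|\mathcal A|^2/(4\|f'\|^2)$, which proves Eq.~(\ref{two}).

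In conclusion, we proved that weak interactions let a localized packet feed the diffusive states above the mobility edge. On the time scale $1/g$ its bulk stays localized, while its mean square width grows at least as $(gt)^2$. The subdiffusive scaling form and its critical coefficient therefore do not describe packets obeying Eq.~(\ref{width}). Our results concern the lattice, and the limit $t\to\infty$ of the Gross-Pitaevskii equation at fixed $g$ remains open. The golden rule suggests that a finite fraction of the gas leaves by $t\sim g^{-2}$, but we have not proved this. Energy-resolved experiments~\cite{Yu} could look for the effect as a dilute halo that appears when the energy width of the packet exceeds its distance to $E_c$.

\begin{thebibliography}{99}
\bibitem{note1} That proposition is the case $y=y'$. The others follow by varying one site, as in Sec.~7.1 of Ref.~\cite{Gao}. Redrawing $V_{y'}$, with change $u$, replaces $G\delta_y$ by $G(\delta_y-\beta\delta_{y'})$, where $\beta=uG_{y'y}/(1+uG_{y'y'})$. Almost everywhere $G_{y'y}(E+i0)\ne0$, by boundary uniqueness, and $\im G_{y'y'}>0$. Two independent redrawings thus give values of $\beta$ with a nonreal ratio, and polarization yields the cross terms.
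\bibitem{note2} Draw $V_0$ uniformly from $[-7,1]$ instead. By the formula of note~\cite{note1}, this preserves (L) and Eq.~(\ref{pole}), and $\im G_{yy}$ can vanish for at most one value of the new $V_0$. Any $E_1\in(-7,-6-\lambda)$ becomes a level when the old $V_0$ is replaced by $V_0-1/G_{00}(E_1)\in[E_1,\lambda]$. So $2E_2-E_1\in I$ with positive probability for band-edge levels $E_2$.
\end{thebibliography}

\end{document}
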